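\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{exem}{Example}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hZ}{\mathfrak{h}_{\mathbb{Z}}^*}

\title[A short proof of a Chevalley formula]{A short proof of Willems'
Chevalley formula in equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{19L47, 14M15}

\begin{document}

\begin{abstract}
We prove Willems' rule for multiplying a Schubert class by an arbitrary line
bundle in the equivariant $K$-theory of $G/B$, starting from the Bruhat
decomposition and the cohomology of the projective line. We use no
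desingularization, no localization theorem, and no result on the
singularities of Schubert varieties, not even their normality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider the flag variety $X=G/B$ of a complex semi-simple group, with the
action of a maximal torus $H\subset B$. The structure sheaves of the Schubert
varieties $\overline{X}_w$, for $w$ in the Weyl group $W$, define classes
$\cO_w^H$ which form a basis of the equivariant $K$-theory $K(H,X)$ over the
representation ring $R[H]$. A weight $\lambda$ defines a line bundle
$\cL_\lambda$ on $X$, and a Chevalley formula is a rule for the expansion
$$[\cL_\lambda]^H\,\cO_w^H=\sum_{v\in W}q_{w,v}^\lambda\,\cO_v^H .$$
For dominant weights, rules in terms of paths are due to Pittie and Ram
\cite{PR} in ordinary $K$-theory and to Littelmann and Seshadri \cite{LiSe}
in the equivariant case. Lenart and Postnikov \cite{LP} treat all weights by
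means of alcove paths. In \cite[Theorem~4]{Wi}, Willems writes the product,
for any weight, as a sum over the subwords of a reduced decomposition of $w$.
We give a short and complete proof of his formula (Theorem~\ref{main}).

\medskip

Willems computes on a Bott-Samelson variety by restriction to fixed points,
and carries the result to $X$ by the theorems of \cite[Chapter~8]{Ku} on the
direct images of its structure sheaf. The shortest route we know in the
literature uses instead two properties of the push-pull operators $D_\alpha$
of \cite{De,KK}. The first is a commutation relation with line bundles. It is
iterated by Pittie and Ram \cite[(3.1d)]{PR}, and Lenart and Shimozono
\cite[\S2.4]{LeSh} obtain a sum over subwords in this way. We follow them for
this formal part.

The difficulty lies in the second property: $D_\alpha$ sends each Schubert
class to a Schubert class. In \cite[Proposition~3.4]{PR} it is deduced from
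the fact that Schubert varieties have rational singularities. Their normality
is enough, and this can be proved by Frobenius splitting \cite{RR}, by
degeneration \cite{Kn}, or most quickly by the descending induction of
Seshadri \cite{Se}, in the form given by Brion \cite[Theorem~2.1.1]{Br} or by
Kashiwara and Shimozono \cite[\S3]{KS}. This last argument is the closest to
ours. One normalizes $\overline{X}_w$ and chooses a simple root which moves
the non-normal locus. One shows that this root must move $\overline{X}_w$ as
well. One then has two birational maps onto a variety which is normal by
induction, and Zariski's main theorem leads to a contradiction.

\medskip

From these authors we keep the idea of moving the support of a cokernel, but
we apply it to another statement: \emph{for every $B$-equivariant morphism
$f:Z\to X$ from an irreducible projective variety, the map
$\cO_X\to f_*\cO_Z$ is surjective}. Over the open cell this is clear, because
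$f$ is a product there. A failure over any other cell gives, on replacing $Z$
by a $\mathbb{P}^1$-bundle over $Z$, a failure over a larger cell. Since $Z$
is arbitrary, it does not matter whether the image of $f$ moves, or whether
any map is birational. So the normalization, the two cases, the birational
maps and Zariski's main theorem all drop out. The action of $D_\alpha$ on
Schubert classes is read off directly, with no passage through normality.

\bigskip

Sections~\ref{notations} and~\ref{ktheory} fix the notation and list the
textbook facts that we use.

In Section~\ref{Bmaps} we prove the surjectivity statement
(Theorem~\ref{onto}).

In Section~\ref{flag} we deduce the action of $D_\alpha$ on Schubert classes
(Corollary~\ref{Dw}), and we prove the commutation relation
(Theorem~\ref{commute}) and the Chevalley formula (Theorem~\ref{main}).

Section~\ref{ordinary} records the formula in ordinary $K$-theory.

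\section{Preliminaries and notation}\label{notations}

Varieties are complex, reduced and irreducible. For the facts on algebraic
groups recalled here, see \cite[Chapter~8]{Sp}.

\subsection{Root system}

We fix a connected, simply connected semi-simple group $G$, a Borel subgroup
$B$ with unipotent radical $U$, and a maximal torus $H\subset B$. The roots
of $B$ are taken to be the \emph{negative} roots. For $\lambda$ in the weight
lattice $\hZ$, let $\mathbb{C}_\lambda$ be the corresponding one-dimensional
representation of $H$ or $B$, and $e^\lambda\in R[H]$ its class. The Weyl
group $W$ has length function $l$ and longest element $w_0$. A simple root
$\alpha$ gives the reflection
$s_\alpha\lambda=\lambda-\lambda(\alpha^\vee)\alpha$ and the parabolic
subgroup $P_\alpha=B\cup Bs_\alpha B$.

\subsection{The Demazure product}\label{monoid}

For $w\in W$ and a simple reflection $s$, let $w*s$ be the longer of $w$ and
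$ws$. A product of simple reflections under $*$ is evaluated from left to
right, starting from $1$.

In \cite{Wi} this product is expressed through the monoid $\underline{W}$,
whose generators $\underline{s}$ satisfy $\underline{s}^2=\underline{s}$ and
the braid relations, and the bijection $T:W\to\underline{W}$ given by reduced
words. The two descriptions agree, since $T(w)\underline{s}=T(w*s)$.

\subsection{Flag varieties}

The variety $X=G/B$ is the disjoint union of the cells $X_w=BwB/B$. The cell
$X_{w_0}$ is open, and $u\mapsto uw_0B$ is an isomorphism $U\to X_{w_0}$.

Let $\alpha$ be a simple root and $s=s_\alpha$. The projection
$\pi_\alpha:X\to G/P_\alpha$ is a Zariski locally trivial
$\mathbb{P}^1$-bundle, whose fiber through $wB$ is $\{wB\}\cup wBsB/B$. By
the multiplication rule for Bruhat cells,
\begin{equation}\label{fiber}
\pi_\alpha^{-1}\pi_\alpha(wB)\subset\{wB\}\cup X_{ws}
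\qquad\text{if } l(ws)>l(w),
\end{equation}
and $\pi_\alpha^{-1}\pi_\alpha(X_w)=X_w\cup X_{ws}$ for all $w$. As
$\pi_\alpha$ is open and closed, we may take closures:
\begin{equation}\label{saturation}
\pi_\alpha^{-1}\pi_\alpha(\overline{X}_w)=\overline{X}_{w*s}
\qquad\text{as sets.}
\end{equation}

\subsection{Line bundles}

Let $\cL_\lambda$ be the sheaf of sections of
$G\times_B\mathbb{C}_\lambda\to X$. Every $G$-equivariant line bundle on $X$
is of this form. The fiber of $\cL_\lambda$ at $wB$ has weight $w\lambda$,
and its degree on the fibers of $\pi_\alpha$ is $\lambda(\alpha^\vee)$. The
relative cotangent bundle of $\pi_\alpha$ is $\cL_{-\alpha}$.

\begin{rema}
In \cite{Wi} the roots of $B$ are called positive, but the formulas there
require, like ours, that $\cL_\lambda$ have degree $+\lambda(\alpha^\vee)$,
as one sees for $SL(2,\mathbb{C})$. With that naming of the roots,
$e^\lambda$ and $[\cL_\lambda]^H$ must be read as the classes of the duals of
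$\mathbb{C}_\lambda$ and $G\times_B\mathbb{C}_\lambda$. Renaming every weight
as its opposite then gives our convention, and the formulas read the same.
\end{rema}

\section{Equivariant $K$-theory}\label{ktheory}

For a smooth projective $H$-variety $Y$, let $K(H,Y)$ be the Grothendieck
group of $H$-equivariant coherent sheaves. It is an $R[H]$-algebra, and we
write $[\mathcal{F}]^H$ for the class of $\mathcal{F}$. An equivariant
morphism $g$ between such varieties induces $R[H]$-linear maps $g^*$ and
$g_*$, where $g_*[\mathcal{F}]^H=\sum_i(-1)^i[R^ig_*\mathcal{F}]^H$. Applied
to a sheaf rather than a class, $g_*$ always means the ordinary direct image.
We use the projection formula and flat base change, for classes
\cite[Chapter~5]{CG} and for sheaves \cite[III.9.3]{Ha}.

The only vanishing we need is the following well-known one (compare
\cite[Lemma~3.1]{KS}).

\begin{lemm}\label{vanishing}
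If a coherent sheaf $\mathcal{A}$ is a quotient of $\cO_X$, then
$R^i\pi_{\alpha*}\mathcal{A}=0$ for $i>0$.
\end{lemm}

\begin{proof}
Since $\pi_\alpha$ is a $\mathbb{P}^1$-bundle, $R^i\pi_{\alpha*}$ vanishes on
coherent sheaves for $i\geq2$. Hence $R^1\pi_{\alpha*}\mathcal{A}$ is a
quotient of $R^1\pi_{\alpha*}\cO_X=0$.
\end{proof}

\section{$B$-varieties over the flag variety}\label{Bmaps}

\subsection{Definition}

By a \emph{$B$-map} we mean a $B$-equivariant morphism $f:Z\to X$, where $Z$
is any projective variety with an action of $B$.

Given a $B$-map $f$ and a simple root $\alpha$, let $f_\alpha$ be the first
projection of $Z_\alpha=X\times_{G/P_\alpha}Z$. As $Z_\alpha$ is a
$\mathbb{P}^1$-bundle over $Z$, the morphism $f_\alpha$ is again a $B$-map,
for the diagonal action. Its image is $\pi_\alpha^{-1}\pi_\alpha(f(Z))$. Flat
base change gives an equivariant isomorphism of $\cO_X$-algebras
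\begin{equation}\label{basechange}
f_{\alpha*}\cO_{Z_\alpha}\simeq\pi_\alpha^*\pi_{\alpha*}f_*\cO_Z .
\end{equation}

\subsection{Direct image of the structure sheaf}

\begin{theo}\label{onto}
For every $B$-map $f:Z\to X$, the natural map $\cO_X\to f_*\cO_Z$ is
surjective. Thus $f_*\cO_Z=\cO_{f(Z)}$, where $f(Z)$ has its reduced
structure.
\end{theo}

\begin{proof}
The kernel is the ideal of $f(Z)$, since $Z$ is reduced. The cokernel $\cC_f$
is coherent and $B$-equivariant, so its support $S_f$ is a closed union of
cells. Suppose the theorem is false. Among \emph{all} pairs $(f,v)$ with
$X_v\subset S_f$, choose one with $l(v)$ maximal.

\medskip

We first show that $v\neq w_0$. Let $F$ be the scheme-theoretic fiber of $f$
over $w_0B$. The action of $U$ gives an isomorphism
$U\times F\simeq f^{-1}(X_{w_0})$ over $U\simeq X_{w_0}$. This product is
open in $Z$, so $F$ is empty or is a projective variety. Regular functions on
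$F$ are therefore constant, and $\cC_f$ vanishes on $X_{w_0}$.

\medskip

So there is a simple reflection $s=s_\alpha$ with $l(vs)>l(v)$. Put
$\pi=\pi_\alpha$, $x=vB$ and $y=\pi(x)=\pi(vsB)$. By maximality $S_f$ misses
$X_{vs}$, so by \eqref{fiber} it meets $\pi^{-1}(y)$ only at $x$. Since $\pi$
is closed, the sets $S_f\cap\pi^{-1}(V)$, for $V$ a neighborhood of $y$, form
a basis of neighborhoods of $x$ in $S_f$. Hence
$$(\pi_*\cC_f)_y=(\cC_f)_x\neq0 .$$
As $\pi$ is flat, the stalk of $\pi^*\pi_*\cC_f$ at $vsB$ is not zero.

The kernel of $f_*\cO_Z\to\cC_f$ is a quotient of $\cO_X$. By
Lemma~\ref{vanishing} and \eqref{basechange}, we get a surjection
$$f_{\alpha*}\cO_{Z_\alpha}\simeq\pi^*\pi_*f_*\cO_Z
\longrightarrow\pi^*\pi_*\cC_f .$$
It sends the section $1$ to $0$, so it factors through $\cC_{f_\alpha}$.
Therefore $X_{vs}\subset S_{f_\alpha}$, and the pair $(f_\alpha,vs)$
contradicts the maximality of $l(v)$.
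\end{proof}

\begin{rema}
Applied to the normalization of $\overline{X}_w$, Theorem~\ref{onto} shows
that $\overline{X}_w$ is normal. Conversely, the theorem can be deduced from
normality by Stein factorization, so our contribution is its direct proof. We
use neither implication.
\end{rema}

\section{Equivariant $K$-theory of flag varieties}\label{flag}

\subsection{Definitions}

We write $\cO_w^H=[\cO_{\overline{X}_w}]^H$, and we let $L:R[H]\to K(H,X)$ be
the ring homomorphism such that $L(e^\lambda)=[\cL_\lambda]^H$.

\begin{defi}
For a simple root $\alpha$, let $D_\alpha$ be the $R[H]$-linear operator
$\pi_\alpha^*\pi_{\alpha*}$ on $K(H,X)$. Let $T_\alpha^1$ and $T_\alpha^0$ be
the $\mathbb{Z}$-linear operators on $R[H]$ given by
$$T_\alpha^1(e^\lambda)=e^{s_\alpha\lambda},\qquad
T_\alpha^0(e^\lambda)=\frac{e^\lambda-e^{s_\alpha\lambda}}{1-e^{-\alpha}} .$$
\end{defi}

With $n=\lambda(\alpha^\vee)$, this quotient is
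$e^\lambda+\cdots+e^{\lambda-(n-1)\alpha}$ if $n>0$, it is $0$ if $n=0$, and
it is $-e^{\lambda+\alpha}-\cdots-e^{\lambda-n\alpha}$ if $n<0$. So these are
the operators of \cite{Wi}.

\subsection{Push-pull operators}

Theorem~\ref{onto} gives the action of $D_\alpha$ on Schubert classes.

\begin{coro}\label{Dw}
For all $w\in W$, we have $D_\alpha(\cO_w^H)=\cO_{w*s_\alpha}^H$.
\end{coro}

\begin{proof}
Let $f$ be the inclusion of $Z=\overline{X}_w$ in $X$. By
Lemma~\ref{vanishing} and \eqref{basechange}, $D_\alpha(\cO_w^H)$ is the
class of the sheaf $f_{\alpha*}\cO_{Z_\alpha}$. By Theorem~\ref{onto} and
\eqref{saturation}, this sheaf is $\cO_{\overline{X}_{w*s_\alpha}}$.
\end{proof}

We now prove the classical commutation relation. Equation \eqref{diagonal}
below is the counterpart of \cite[Theorem~1]{Wi}, which is checked there at
the fixed points.

\begin{theo}\label{commute}
For all $\chi\in R[H]$ and $\xi\in K(H,X)$,
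$$L(\chi)\,D_\alpha(\xi)=D_\alpha\big(L(T_\alpha^1\chi)\,\xi\big)
+L(T_\alpha^0\chi)\,\xi .$$
\end{theo}

\begin{proof}
We may take $\chi=e^\lambda$; put $n=\lambda(\alpha^\vee)$. Let $p$ and $q$
be the two projections of $X\times_{G/P_\alpha}X$, and $\delta$ the diagonal
map. The diagonal is a section of the $\mathbb{P}^1$-bundle $q$. Its ideal
$\cI$ is thus a line bundle of degree $-1$ on the fibers of $q$, and
$\delta^*\cI=\cL_{-\alpha}$.

The $G$-equivariant line bundle $p^*\cL_\lambda\otimes\cI^{\otimes n}$ has
degree $0$ on the fibers of $q$. So it is the pull-back of its direct image
by $q$, which is a $G$-equivariant line bundle $\cL_\nu$. Comparing weights
at the point $(s_\alpha B,B)$, which lies off the diagonal, we find
$\nu=s_\alpha\lambda$.

Let $t=[\cI]^H$, so that $1-t=\delta_*(1)$. Let $\varphi(z)$ be the Laurent
polynomial $(1-z^n)/(1-z)$, so that
$T_\alpha^0\chi=e^\lambda\varphi(e^{-\alpha})$. By the projection formula,
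\begin{equation}\label{diagonal}
p^*L(\chi)-q^*L(T_\alpha^1\chi)=p^*L(\chi)\,(1-t^n)
=p^*L(\chi)\,\varphi(t)\,\delta_*(1)=\delta_*L(T_\alpha^0\chi).
\end{equation}
Multiply by $q^*\xi$ and apply $p_*$. The theorem follows, because
$p_*q^*=D_\alpha$ by flat base change and $p\delta=q\delta=\mathrm{id}_X$.
\end{proof}

\subsection{The Chevalley formula}

Let $\mu_1,\ldots,\mu_N$ be simple roots. For $\epsilon\in\{0,1\}^N$, let
$w(\epsilon)$ be the product under $*$ of the $s_{\mu_i}$ with
$\epsilon_i=1$, in increasing order of $i$. By Section~\ref{monoid}, this is
the element written $T^{-1}(\underline{v}(\epsilon))$ in \cite{Wi}.

\begin{theo}[Willems]\label{main}
Let $w=s_{\mu_1}*\cdots*s_{\mu_N}$; for instance, let
$s_{\mu_1}\cdots s_{\mu_N}$ be a reduced decomposition of $w$. Then, for
every $\lambda\in\hZ$,
$$[\cL_\lambda]^H\,\cO_w^H=\sum_{\epsilon\in\{0,1\}^N}
T_{\mu_1}^{\epsilon_1}T_{\mu_2}^{\epsilon_2}\cdots
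T_{\mu_N}^{\epsilon_N}(e^\lambda)\;\cO_{w(\epsilon)}^H .$$
\end{theo}

\begin{proof}
We argue by induction on $N$, with $e^\lambda$ replaced by any $\chi\in R[H]$
and $[\cL_\lambda]^H$ by $L(\chi)$. For $N=0$ the formula reads
$L(\chi)\cO_1^H=\chi\,\cO_1^H$. It holds because $\overline{X}_1$ is the
point $B$, where $\cL_\lambda$ has fiber $\mathbb{C}_\lambda$.

For $N\geq1$, put $\alpha=\mu_N$ and $u=s_{\mu_1}*\cdots*s_{\mu_{N-1}}$.
Corollary~\ref{Dw} and Theorem~\ref{commute} give
$$L(\chi)\,\cO_w^H=L(\chi)\,D_\alpha(\cO_u^H)
=D_\alpha\big(L(T_\alpha^1\chi)\,\cO_u^H\big)+L(T_\alpha^0\chi)\,\cO_u^H .$$
Expand the two products on the right by the induction hypothesis. The second
summand gives the terms with $\epsilon_N=0$. The first gives those with
$\epsilon_N=1$, since $D_\alpha$ is $R[H]$-linear and sends each $\cO_v^H$ to
$\cO_{v*s_\alpha}^H$.
\end{proof}

\begin{exem}
In type $A_2$, with fundamental weights $\rho_1,\rho_2$, take $w=s_1s_2$ and
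$\lambda=\rho_1-\rho_2$, which is neither dominant nor antidominant. Then
$T_{\alpha_2}^1(e^\lambda)=e^{\rho_2}$ and
$T_{\alpha_2}^0(e^\lambda)=-e^{\rho_2}$. Since $T_{\alpha_1}^1$ fixes
$e^{\rho_2}$ and $T_{\alpha_1}^0$ kills it, we obtain
$$[\cL_{\rho_1-\rho_2}]^H\,\cO_{s_1s_2}^H
=e^{\rho_2}\,\cO_{s_1s_2}^H-e^{\rho_2}\,\cO_{s_1}^H .$$
\end{exem}

\section{Ordinary $K$-theory}\label{ordinary}

Forgetting the action of $H$ is a ring homomorphism $K(H,X)\to K(X)$. It
sends $\cO_w^H$ and $[\cL_\lambda]^H$ to the ordinary classes $\cO_w$ and
$[\cL_\lambda]$, and acts on coefficients by the map
$ev:R[H]\to\mathbb{Z}$, $e^\lambda\mapsto1$. We thus recover
\cite[Theorem~5]{Wi}.

\begin{coro}
With the notation of Theorem~\ref{main}, we have in $K(X)$
$$[\cL_\lambda]\,\cO_w=\sum_{\epsilon\in\{0,1\}^N}
ev\big(T_{\mu_1}^{\epsilon_1}\cdots T_{\mu_N}^{\epsilon_N}(e^\lambda)\big)\,
\cO_{w(\epsilon)} .$$
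\end{coro}

\end{document}
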